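# A sharp robust Hudson theorem for continuous variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hudson's theorem says that a pure state with a nonnegative Wigner function is Gaussian. We determine its modulus of stability. Among $n$-mode states whose Wigner negativity and impurity add up to at most $\varepsilon$, the largest trace distance from the Gaussian states is
$$\asymp\ \min\Big\{1,\ \frac{n}{\sqrt{\log(1/\varepsilon)}}\Big\}.$$
The constants are absolute, and no energy bound is assumed. We also obtain the optimal stability rate for Lieb's $L^1$ uncertainty inequality in each fixed dimension.

## 1. Introduction

The Wigner function of a Hilbert–Schmidt operator $A$ on $L^2(\mathbb R^n)$ is
$$W_A(x,p)=\pi^{-n}\int A(x+y,x-y)\,e^{-2ip\cdot y}\,dy .$$
A *state* is an operator $\rho\ge0$ of trace one. We identify a unit vector $\psi$ with the pure state $|\psi\rangle\langle\psi|$. A *Gaussian vector* is a unit vector $e^{P}$, where $P$ is a complex quadratic polynomial. A *Gaussian state*, pure or mixed, is a state with a Gaussian Wigner function. Put
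$$N(\rho)=\int (W_\rho)_-,\qquad F(\rho)=\sup_{G}\langle G,\rho G\rangle,\qquad d(\rho)=\inf_\sigma\tfrac12\|\rho-\sigma\|_1,$$
where $G$ runs over Gaussian vectors and $\sigma$ over Gaussian states.

Hudson [12], and Soto and Claverie [18] for $n>1$, proved that $N(\psi)=0$ if and only if $\psi$ is Gaussian. The negativity $N$ is a standard measure of nonclassicality [1]. The stability problem asks how much of this conclusion survives when positivity and purity hold only approximately.

### Previous results

* For qudits of odd dimension, Gross, Nezami and Walter [11, Theorem 8.4] proved a robust Hudson theorem. The infidelity with the nearest stabilizer state is at most a constant times the negativity, independently of the number of qudits.
* For one continuous mode, Mandilara, Karpov and Cerf [14] bounded the non-Gaussianity of a Wigner-positive state in terms of its purity and covariance. Their bound does not vanish at purity one. They asked for tighter bounds and for a treatment of several modes.
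* For particular weak phase gates, the negativity is known to vanish beyond all orders in the gate strength; see Rainaldi et al. [16].
* Lieb [13] proved $\|W_{|\psi\rangle\langle\chi|}\|_1\ge1$ for unit vectors, with equality for matched Gaussians. Power-type stability is known for related inequalities in which one of the two functions is a fixed Gaussian [8, 10].

To my knowledge, no stability estimate for Hudson's theorem on $L^2(\mathbb R^n)$ was known, even for $n=1$.

### New results

Throughout, $c,C,C_0,C_1,\dots$ are positive absolute constants. The values of $c$ and $C$ may change from line to line.

**Theorem 1.** *Let $n\ge1$ and $L=\log(1/\varepsilon)\ge C_0n$.*

*(a) Every state with $N(\rho)+1-\operatorname{tr}\rho^2\le\varepsilon$ satisfies*
$$F(\rho)\ge \exp(-Cn^2/L).$$

*(b) There is a pure state with $N\le\varepsilon$, and there is a state with $W_\rho\ge0$ and $\operatorname{tr}\rho^2\ge1-\varepsilon$, both satisfying*
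$$F\le\exp(-cn^2/L).$$

**Corollary 2.** *For all $n\ge1$ and $0<\varepsilon\le1/2$,*
$$\sup\{d(\rho):N(\rho)+1-\operatorname{tr}\rho^2\le\varepsilon\}\asymp\min\Big\{1,\frac n{\sqrt{\log(1/\varepsilon)}}\Big\}.$$
*The same holds if the supremum is restricted to pure states, or to Wigner-positive states.*

In particular, every pure non-Gaussian state satisfies
$$N(\psi)\ge\exp\Big(-\frac{Cn^2}{1-F(\psi)}\Big).$$
For large $n$, on the other hand, there are pure states with $F\le0.01$ and $N\le e^{-cn^2}$. So the continuous analogue of the qudit theorem fails in both its rate and its independence of $n$. The Wigner-positive case of Corollary 2 answers the questions of [14], in trace distance, for nearly pure states. We do not address states of low purity.

**Theorem 3.** *Let $\psi,\chi$ be unit vectors with $\|W_{|\psi\rangle\langle\chi|}\|_1\le1+\varepsilon$, where $0<\varepsilon\le1/2$. Then there are a Gaussian vector $G$ and a phase-space translate $G'$ of it such that*
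$$|\langle G,\psi\rangle|^2,\ |\langle G',\chi\rangle|^2\ \ge\ 1-\frac{C(n)}{\log(1/\varepsilon)} .$$
*The dependence on $\varepsilon$ is optimal.*

### Method

The starting point is the work of Bobkov, Chistyakov and Götze [2] on the stability of Cramér's theorem, which develops Sapogov's method [17]. Their key idea is that an error $\varepsilon$ leaves an entire function zero-free on a disc of radius $R\asymp\sqrt{\log(1/\varepsilon)}$. Its logarithm is then quadratic up to $O(|z|^3/R)$. The cubic term averages to zero, so the regularized distribution is within $O(R^{-2})$ of a Gaussian.

We apply this idea to the Bargmann transform. Three further steps are needed.

1. An approximate log-concavity inequality excludes mass far out in phase space.
2. A Gaussian localization removes any a priori closeness assumption. Passing from local to global stability along a continuous path follows the pattern of [6], and the path is a deterministic relative of Eldan's localization [7].
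3. A dimension-free nonvanishing lemma for Gaussian integrals gives examples with the optimal dependence on $n$.

## 2. Preliminaries

Inner products are antilinear in the first argument. Let $\varphi_0=\pi^{-n/4}e^{-|x|^2/2}$. For $\alpha\in\mathbb C^n$, let
$$\varphi_\alpha=e^{-|\alpha|^2/2}\sum_{k\in\mathbb N^n}\frac{\alpha^k}{\sqrt{k!}}\,|k\rangle$$
be the coherent state centred at $z_\alpha=\sqrt2(\operatorname{Re}\alpha,\operatorname{Im}\alpha)$. Here $|k\rangle$ are the Hermite functions. We write $d\alpha$ for $\pi^{-n}$ times Lebesgue measure on $\mathbb C^n$, so that $\int\langle\varphi_\alpha,E\varphi_\alpha\rangle\,d\alpha=\operatorname{tr}E$ for $E\ge0$.

The Husimi density of $\psi$ is
$$Q_\psi(\alpha)=|\langle\psi,\varphi_\alpha\rangle|^2=|B(\alpha)|^2e^{-|\alpha|^2},$$
where $B(\alpha)=e^{|\alpha|^2/2}\langle\psi,\varphi_\alpha\rangle$ is entire.

For a function $w$ on $\mathbb R^{2n}$, define
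$$Tw(\alpha)=2^n\int w(z)e^{-|z-z_\alpha|^2}dz .$$
If $w\ge0$, then
$$\int Tw\,d\alpha=\int w,\qquad Tw\le2^n\int w,\qquad Tw(\alpha)\,Tw(-\alpha)\ge e^{-4|\alpha|^2}\,Tw(0)^2. \tag{1}$$
The last inequality is Cauchy–Schwarz.

Moyal's identity states that $\operatorname{tr}(A_1A_2^*)=(2\pi)^n\int W_{A_1}\overline{W_{A_2}}$. The Wigner function of $|\varphi_\alpha\rangle\langle\varphi_\beta|$ has modulus $\pi^{-n}\exp(-|z-z_{(\alpha+\beta)/2}|^2)$. Hence
$$\langle\varphi_\alpha,A\varphi_\alpha\rangle=TW_A(\alpha),\qquad |\langle\varphi_\alpha,A\varphi_\beta\rangle|\le T|W_A|\Big(\frac{\alpha+\beta}2\Big). \tag{2}$$

*Gaussian unitaries* are products of phase-space translations and metaplectic operators. They act transitively on Gaussian vectors, and they transform Wigner functions by volume-preserving affine maps. Thus they preserve $N$ and $F$.

The supremum defining $F(\psi)$ is attained. Indeed, if $W_G$ has mean $m$ and covariance $\Sigma$, then
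$$|\langle G,\varphi_\alpha\rangle|^2=\det(\Sigma+\tfrac12I)^{-1/2}\exp\big(-\tfrac12(m-z_\alpha)^{\mathsf T}(\Sigma+\tfrac12I)^{-1}(m-z_\alpha)\big).$$
Coherent states span a dense subspace, so $G\to0$ weakly as $|m|+\|\Sigma\|\to\infty$. Since $\det\Sigma$ is fixed, a maximizing sequence has a convergent subsequence.

Suppose the maximizer is $\varphi_0$. Vary it through the normalized vectors $e^{sP}\varphi_0$, where $s$ is complex and small, $\deg P\le2$, and $P\varphi_0\perp\varphi_0$. This shows that $\psi$ is orthogonal to all Hermite functions of degrees one and two. Therefore
$$F(\psi)=Q_\psi(0)\quad\Longrightarrow\quad B(\alpha)=B(0)+O(|\alpha|^3). \tag{3}$$

## 3. The local estimate

**Lemma 4.** *Let $L\ge C_1n$. Let $\psi$ be a unit vector, write $Q=Q_\psi$ and $F=F(\psi)$, and suppose that $F=Q(0)\ge e^{-L/2}$. Let $H=Tw$, where $w\ge0$ and $\int w\le2$. Let $b\ge0$ satisfy $\sup b\le e^{-L}$ and $\int b\,d\alpha\le e^{-L}$. Assume that, for all $\alpha$,*
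$$|H(\alpha)-Q(\alpha)|\le e^{-L/4}F,\qquad Q(2\alpha)\le\frac{2H(\alpha)^2}F+b(2\alpha). \tag{4}$$
*Then $F\ge\exp(-C_2n^2/L)$.*

**Proof.** We take $C_1$ sufficiently large.

*Step 1: a zero-free ball.* By the definition of $F$, we have $Q\le F$ everywhere. Hence $H(-\alpha)\le(1+e^{-L/4})F$, while $H(0)\ge(1-e^{-L/4})F$. By (1) and (4),
$$Q(\alpha)\ge F\big(\tfrac12e^{-4|\alpha|^2}-e^{-L/4}\big)>0\qquad\text{for }|\alpha|\le R:=\sqrt{L/20}.$$
On this ball we can write $B=B(0)e^g$, with $g$ holomorphic and $g(0)=0$.

*Step 2: bounds on $g$.* The inequality $Q\le F$ gives $\operatorname{Re}g\le R^2/2$. Apply Carathéodory's coefficient inequality on each complex line through $0$. It bounds the homogeneous part of $g$ of degree $k$ by $R^2(|\alpha|/R)^k$. By (3), only degrees $k\ge3$ occur. Thus $|g(\alpha)|\le2|\alpha|^3/R$ for $|\alpha|\le R/2$.

Cauchy's estimates on the ball of radius $|\alpha|$ about $\alpha$ now give
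$$|\nabla g(\alpha)|\le\frac{16|\alpha|^2}R,\qquad |D^2g(\alpha)[v,v]|\le\frac{32|\alpha|}R|v|^2\qquad(|\alpha|\le R/4). \tag{5}$$
Put $r=R/128$, $\Omega=\{|\alpha|\le2r\}$, and
$$V_s(\alpha)=|\alpha|^2-2s\operatorname{Re}g(\alpha),\qquad0\le s\le1 .$$
By (5), the real Hessian of $V_s$ is at least $I$ on $\Omega$. Both $V_s$ and its real gradient vanish at $0$. So on $\Omega$,
$$V_s\ge|\alpha|^2/2,\qquad\alpha\cdot\nabla V_s\ge|\alpha|^2,\qquad Q=Fe^{-V_1}. \tag{6}$$

*Step 3: there is almost no mass outside $\Omega$.* Let $\theta=2e^{-r^2/2}$. By (4) and (6), $H\le\theta F$ on the shell $r\le|\alpha|\le2r$.

If $H(\alpha)\le\theta F$, then (4) gives
$$Q(2\alpha)\le(2\theta^2+e^{-L/2})F\le\theta F/2,$$
and therefore $H(2\alpha)\le\theta F$. By induction over dyadic shells, $H\le\theta F$ on all of $\{|\alpha|\ge r\}$.

Using (4) once more,
$$\int_{\Omega^c}Q\,d\alpha=4^n\int_{|\alpha|>r}Q(2\alpha)\,d\alpha\le2\cdot4^n\theta\int H\,d\alpha+\int b\,d\alpha\le4^{n+1}\theta+e^{-L}\le\frac1L. \tag{7}$$

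*Step 4: the mass inside $\Omega$.* Let $\Lambda(s)=\log\int_\Omega e^{-V_s}d\alpha$. Then $\Lambda(0)\le0$. Also $\Lambda'(0)=0$, because $g$ has mean zero on every circle $\{e^{it}\alpha\}$.

Let $\mathbb E_s$ denote expectation for the probability measure on $\Omega$ proportional to $e^{-V_s}$. Apply the divergence theorem to the field $\alpha|\alpha|^je^{-V_s}$, whose outward flux is nonnegative. With (6), this gives
$$\mathbb E_s|\alpha|^{j+2}\le(2n+j)\,\mathbb E_s|\alpha|^j\qquad(j=0,2).$$
Hence $\mathbb E_s|\alpha|^4\le8n^2$.

The Brascamp–Lieb inequality [4] gives $\operatorname{Var}u\le\mathbb E|\nabla u|^2$ whenever the potential has Hessian at least $I$ on a convex domain. By (5),
$$\Lambda''(s)=\operatorname{Var}_s(2\operatorname{Re}g)\le4\,\mathbb E_s|\nabla g|^2\le Cn^2/R^2 .$$
Thus $\Lambda(1)\le Cn^2/L$. By (7), $Fe^{\Lambda(1)}=\int_\Omega Q\,d\alpha\ge1-1/L$, and the lemma follows. ∎

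## 4. Proof of Theorem 1(a)

Call a unit vector $\psi$ *$\eta$-admissible* if there is an operator $E\ge0$ such that $A=|\psi\rangle\langle\psi|+E$ satisfies
$$\operatorname{tr}E+\int(W_A)_-\le\eta .$$

**Lemma 5 (a gap).** *If $L\ge C_1n$ and $\psi$ is $e^{-L}$-admissible, then either $F(\psi)<e^{-L/2}$ or $F(\psi)\ge\exp(-C_2n^2/L)$.*

**Proof.** Suppose $F=F(\psi)\ge e^{-L/2}$. After applying a Gaussian unitary, we may assume $F=Q(0)$. Put $b(\alpha)=\langle\varphi_\alpha,E\varphi_\alpha\rangle$ and $H=T|W_A|$. Both $\sup b$ and $\int b\,d\alpha$ are at most $e^{-L}$. By (2),
$$H=Q+b+2T(W_A)_- .$$
So (1) gives $\int|W_A|\le1+2e^{-L}\le2$ and
$$0\le H-Q\le2^{n+1}e^{-L}\le e^{-L/4}F.$$

The second part of (2), together with Cauchy–Schwarz for the positive operator $E$, gives
$$\sqrt{F\,Q(2\alpha)}\le H(\alpha)+\sqrt{b(0)b(2\alpha)} .$$
Squaring and using $2b(0)\le F$ yields the second inequality in (4). Lemma 4 now applies. ∎

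To exclude the first alternative, we deform $\psi$ continuously towards a Gaussian. For $x_0\in\mathbb R^n$ and $t\ge0$, let $k_t(x)=e^{-t|x-x_0|^2}$. Let $K_t$ be multiplication by $\sqrt{k_t}$, and put $\psi_t=K_t\psi/\|K_t\psi\|$. The function $t\mapsto F(\psi_t)$ is continuous on $[0,\infty)$, because $\sqrt F$ is $1$-Lipschitz on unit vectors.

Since $\sqrt{k_t(x+y)k_t(x-y)}=k_t(x)e^{-t|y|^2}$, we have
$$W_{K_tAK_t}(x,p)=k_t(x)\int W_A(x,p-p')\,\gamma_t(dp') \tag{8}$$
for a Gaussian probability measure $\gamma_t$, with $\gamma_0=\delta_0$.

**Lemma 6.** *Let $\psi$ be a unit vector, and let $\nu\ge0$ satisfy $\int_{\mathbb R^n}\nu\le\eta$, where $\eta>0$. There is a point $x_0$ such that $F(\psi_t)\to1$ as $t\to\infty$ and*
$$\int k_t\nu\le C^n\eta\int k_t|\psi|^2\qquad\text{for all }t\ge0 .$$

**Proof.** Let $\mu=|\psi|^2dx$, and regard $\nu$ as a measure. The Besicovitch covering theorem holds with a constant $C_3^n$ [9]. It gives the centred maximal inequality
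$$\mu\Big\{x:\ \sup_{s>0}\frac{\nu(B(x,s))}{\mu(B(x,s))}>2C_3^n\eta\Big\}\le\frac12 .$$
Choose $x_0$ outside this set so that it is an $L^2$-Lebesgue point of $\psi$ and $\psi(x_0)\ne0$. Writing $k_t$ as a superposition of indicators of balls centred at $x_0$ proves the stated inequality.

The Lebesgue-point property gives $\int k_t|\psi-\psi(x_0)|^2=o(t^{-n/2})$, whereas $\int k_t=(\pi/t)^{n/2}$. Hence $F(\psi_t)\to1$. ∎

Now let $\rho$ satisfy the hypothesis of Theorem 1(a). Its largest eigenvalue satisfies $\lambda\ge\operatorname{tr}\rho^2\ge1-\varepsilon$. Let $\psi$ be a corresponding unit eigenvector, and write
$$A=\rho/\lambda=|\psi\rangle\langle\psi|+E,\qquad E=\sum_j|\xi_j\rangle\langle\xi_j| .$$
Define
$$\nu(x)=\sum_j|\xi_j(x)|^2+\int(W_A)_-(x,p)\,dp .$$
Then $\int\nu=(1-\lambda+N(\rho))/\lambda\le2\varepsilon$. Choose $x_0$ by Lemma 6. By (8),
$$\operatorname{tr}(K_tEK_t)+\int(W_{K_tAK_t})_-\le\int k_t\nu\le2C^n\varepsilon\|K_t\psi\|^2 .$$
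If $C_0$ is large, every $\psi_t$ is therefore $e^{-L/2}$-admissible. By Lemma 5, $F(\psi_t)$ never enters the interval
$$\big[e^{-L/4},\ e^{-2C_2n^2/L}\big),$$
which is nonempty for large $C_0$. Since $F(\psi_t)$ is continuous and tends to $1$, it lies above this interval for all $t$, including $t=0$. Hence
$$F(\rho)\ge\lambda F(\psi)\ge(1-\varepsilon)e^{-2C_2n^2/L}\ge e^{-Cn^2/L}.\qquad∎$$

## 5. Optimality

**Proposition 7.** *If $R\ge C_4\sqrt n$, there is a unit vector $\psi\in L^2(\mathbb R^n)$ such that*
$$F(\psi)\le e^{-cn^2/R^2},\qquad (W_\psi)_-(z)\le C^ne^{-cR^2}e^{-\sqrt n|z|}\quad\text{for all }z. \tag{9}$$

We may construct $\psi$ on fewer than $n$ modes and then tensor it with copies of $\varphi_0$. This does not increase $F$, because the partial inner product of a Gaussian vector with $\varphi_0$ is a multiple of a Gaussian vector, of norm at most one.

In this section $V\sim\mathcal N(0,I/2)$. Dot products of complex vectors are bilinear.

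### 5.1 A nonvanishing lemma

The proof below combines the Hamilton–Jacobi expansion of Brydges and Kennedy [5] with Nagumo's form of Cauchy's estimate [15].

**Lemma 8.** *Let $U$ be entire on $\mathbb C^m$. Suppose that on $\{|\operatorname{Im}y|\le2R\}$ it is bounded and satisfies $|\nabla U|\le K:=R/20$. Then*
$$\mathbb E\,e^{\lambda U(y+V)}\ne0\qquad\text{whenever }|\lambda|\le1,\ |\operatorname{Im}y|\le R .$$

**Proof.** Let $P_t=e^{t\Delta/2}$, for $0\le t\le1/2$, act in the real directions. Write $\|\cdot\|_r$ for the supremum norm on $\{|\operatorname{Im}y|\le2R-r\}$, where $0<r\le2R$. Each $P_t$ contracts these norms.

For small $\lambda$, expand $\log P_te^{\lambda U}=\sum_{k\ge1}\lambda^kU_k(t)$. This logarithm solves $\partial_tu=\frac12\Delta u+\frac12\nabla u\cdot\nabla u$. By Duhamel's formula, $U_1(t)=P_tU$ and
$$U_k(t)=\frac12\int_0^tP_{t-s}f_k(s)\,ds,\qquad f_k=\sum_{i+j=k}\nabla U_i\cdot\nabla U_j\qquad(k\ge2).$$
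We claim that
$$\|\nabla U_k(t)\|_r\le Kk^{-2}(10Kt/r)^{k-1}. \tag{10}$$
This is clear for $k=1$. Assume it for indices below $k$. Since $\sum_{i+j=k}i^{-2}j^{-2}\le7k^{-2}$,
$$\|f_k(s)\|_r\le7K^2k^{-2}(10Ks/r)^{k-2}. \tag{11}$$

If $\|f\|_r\le Mr^{-j}$ for all $r$, then Cauchy's estimate with radius $r/(j+1)$ gives $\|\nabla f\|_r\le e(j+1)Mr^{-j-1}$. Apply this to (11) with $j=k-2$, and integrate in $s$. Since $7e/2<10$, we obtain (10).

By (11), $\|U_k(1/2)\|_R\le K^2\,2^{2-k}$ for $k\ge2$. So the series converges for $|\lambda|<2$. By the identity theorem in $\lambda$, its exponential equals $P_{1/2}e^{\lambda U}(y)$ throughout that disc. ∎

### 5.2 Proof of Proposition 7 for $n\ge3$

**A quadratic map.** Let $k=\lfloor n/3\rfloor$. There is a $k\times k\times k$ array of signs whose trilinear form is at most $C_5\sqrt k$ on unit vectors. This follows by choosing the signs at random and applying Hoeffding's inequality on three $1/6$-nets, each of size at most $13^k$.

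Dividing the array by $C_5\sqrt k$ gives real $k\times k$ matrices $M_a$, linear in $a\in\mathbb R^k$, with $\|M_a\|_{\rm op}\le|a|$. The quadratic form $a\mapsto\|M_a\|_{\rm HS}^2$ has trace $k^2/C_5^2$ and eigenvalues at most $k$. So at least $k/(2C_5^2)$ of its eigenvalues are at least $k/(2C_5^2)$. Restrict $a$ to the span of the corresponding eigenvectors, identified with $\mathbb R^\ell$. Then
$$cn\le\ell\le k,\qquad\|M_a\|_{\rm op}\le|a|,\qquad\|M_a\|^2_{\rm HS}\ge cn|a|^2 .$$

For $v=(v',v'')\in\mathbb C^{2k}$, define $P(v)\in\mathbb C^\ell$ by $a\cdot P(v)=v'\cdot M_av''$. Splitting into real and imaginary parts gives $|P(v)|\le2|v'||v''|\le|v|^2$. Put
$$h(v)=\frac\delta R\,P(v)\,e^{-v\cdot v/R^2}.$$
On $|\operatorname{Im}v|\le3R$ we have $|h|\le10e^9\delta R$. Fix $\delta$ so that $10e^9\delta=\kappa:=1/100$. By Cauchy's estimate,
$$|h|\le\kappa R,\qquad\|Dh\|_{\rm op}\le\kappa\qquad\text{on }|\operatorname{Im}v|\le2R. \tag{12}$$

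By symmetry, $\mathbb Eh(V)=0$ and $\mathbb E\,h(V)V^{\mathsf T}=0$. A Gaussian integration gives
$$\mathbb E(a\cdot h(V))^2=\frac{\delta^2}{4R^2}\Big(1+\frac2{R^2}\Big)^{-k-2}\|M_a\|_{\rm HS}^2\ge\beta|a|^2,\qquad\beta:=\frac{cn}{R^2}\le\frac12. \tag{13}$$

Our state, on $\ell+2k\le n$ modes, is
$$\psi(u,v)=\varphi_0(u)\varphi_0(v)\,e^{iu\cdot h(v)},\qquad u\in\mathbb R^\ell,\ v\in\mathbb R^{2k}.$$

**Its Wigner function.** Let $p,q$ be the momenta conjugate to $u,v$. In the definition of $W_\psi$, integrate out the difference variable belonging to $u$. This gives
$$W_\psi=\pi^{-\ell-2k}e^{-|u|^2-|v|^2-|p|^2}\ \mathbb E\,e^{U(V)-2iq\cdot V},$$
where
$$U(y)=iu\cdot\big(h(v+y)-h(v-y)\big)+2p\cdot S(y)-S(y)\cdot S(y),\qquad S(y)=\tfrac12\big(h(v+y)+h(v-y)\big).$$
Note that $U(-\bar y)=\overline{U(y)}$. By (12), on $|\operatorname{Im}y|\le2R$,
$$|U|\le2\kappa R(|u|+|p|)+\kappa^2R^2,\qquad|\nabla U|\le2\kappa(|u|+|p|)+2\kappa^2R .$$
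For real $\xi$ with $|\xi|\le R$, shifting the contour gives
$$\mathbb E\,e^{U(V)-2iq\cdot V}=e^{|\xi|^2-2q\cdot\xi}\ \mathbb E\,e^{U(V-i\xi)+2i(\xi-q)\cdot V}. \tag{14}$$
Let $s=\max(|u|,|p|,|q|)$.

Suppose $s\le R$, and take $\xi=q$. The function $\lambda\mapsto\mathbb Ee^{\lambda U(V-iq)}$ is real on $[0,1]$, by the symmetry $V\mapsto-V$. It equals $1$ at $\lambda=0$, and it has no zeros by Lemma 8. Hence $W_\psi>0$.

Suppose $s>R$, and take $\xi=q\min(1,R/|q|)$. Then $|\xi|^2-2q\cdot\xi\le-\min(|q|^2,R|q|)$. So (14) gives
$$|W_\psi|\le e^{-|v|^2-Rs+5\kappa Rs}\le e^{-|v|^2-Rs/2}.$$

Any added vacuum modes contribute a Gaussian factor, and we include their phase-space coordinates in $v$. For $R\ge12\sqrt n$,
$$\sqrt n|z|\le3\sqrt n\,s+\sqrt n|v|\le Rs/4+|v|^2+n/4 .$$
Therefore $(W_\psi)_-(z)\le e^{n/4}e^{-R^2/4}e^{-\sqrt n|z|}$, as required.

**Its Gaussian fidelity.** The Fourier transform in $u$ is a Gaussian unitary. It sends $\psi$ to
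$$\hat\psi(w,v)=\varphi_0(w-h(v))\varphi_0(v).$$
Let $G$ be any Gaussian vector. Under the density $|G|^2$, the conditional law of $w$ given $v$ has the form $\mathcal N(b+\Gamma v,\Sigma/2)$. Let $\sigma_1,\dots,\sigma_\ell$ be the eigenvalues of $\Sigma$.

Bound $|\langle G,\hat\psi\rangle|$ by $\int|G|\hat\psi$, evaluate the Gaussian integral in $w$, and apply Cauchy–Schwarz in $v$. The result is
$$|\langle G,\hat\psi\rangle|^2\le\prod_{j=1}^\ell\frac{2\sqrt{\sigma_j}}{1+\sigma_j}\cdot\mathbb E\exp\Big(-\big|(I+\Sigma)^{-1/2}(h(V)-b-\Gamma V)\big|^2\Big). \tag{15}$$

Put $J=(I+\Sigma+\Gamma\Gamma^{\mathsf T})^{-1/2}$ and $\Phi(v)=|J(h(v)-b-\Gamma v)|$. The expectation in (15) is at most $\mathbb Ee^{-\Phi^2}$. Since $J$ and $J\Gamma$ are contractions, $\Phi$ is $2$-Lipschitz. By (13) and the orthogonality relations preceding it,
$$\mathbb E\Phi^2\ge\beta\operatorname{tr}\big(J^2(I+\Gamma\Gamma^{\mathsf T})\big)=\beta\big(\ell-\operatorname{tr}J^2\Sigma\big)\ge\beta\sum_j\frac1{1+\sigma_j}.$$

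We next use Herbst's argument. Let $\Lambda(t)=\log\mathbb Ee^{-t\Phi^2}$. The Gaussian logarithmic Sobolev inequality for $V$ reads $\operatorname{Ent}(f^2)\le\mathbb E|\nabla f|^2$. Applied to $f=e^{-t\Phi^2/2}$, it gives $t\Lambda'-\Lambda\le-4t^2\Lambda'$. Thus $(4+1/t)\Lambda(t)$ is nonincreasing, and $\Lambda(1)\le-\frac15\mathbb E\Phi^2$. Consequently
$$|\langle G,\hat\psi\rangle|^2\le\prod_{j=1}^\ell\left[\frac{2\sqrt{\sigma_j}}{1+\sigma_j}\exp\Big(-\frac\beta{5(1+\sigma_j)}\Big)\right].$$
If $\sigma_j\le4$, the $j$th factor is at most $e^{-\beta/25}$. If $\sigma_j>4$, it is at most $4/5\le e^{-\beta/25}$. Hence $F(\psi)\le e^{-\beta\ell/25}\le e^{-cn^2/R^2}$. ∎

### 5.3 Proof of Proposition 7 for $n\le2$

Take the cubic phase state $\psi(x)=\varphi_0(x)e^{i\tau x^3}$, with $\tau=\sqrt2/R$. Direct substitution gives
$$W_\psi(x,p)=\sqrt{2/\pi}\,e^{-x^2}v_R(\zeta),\qquad\zeta=\sqrt2\,(p-3\tau x^2),$$
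where
$$v_R(\zeta)=\frac1{2\pi}\int e^{-i\zeta t-t^2/2+it^3/R}\,dt.$$
This is the function used for the extremal example in [2]. By [2, Lemma 11.1], for large $R$ it is positive for $\zeta\le R/16$, and $|v_R(\zeta)|\le e^{-R\zeta/32}$ for $\zeta\ge R/16$. In the latter region, $|(x,p)|\le|x|+3\tau x^2+\zeta$. The Wigner bound in (9) follows, and it persists after adding a vacuum mode.

The Hermite coefficients of a Gaussian vector $G$ satisfy $\sum_jc_j\alpha^j/\sqrt{j!}=c_0e^{a\alpha+b\alpha^2/2}$ for some $a,b$. In particular,
$$c_1=c_0a,\qquad c_2=c_0(a^2+b)/\sqrt2,\qquad c_3=c_0(a^3+3ab)/\sqrt6 .$$
In $L^2$ we have $\psi=\varphi_0+i\tau x^3\varphi_0+O(\tau^2)$. Suppose that $\|\psi-G\|\le\tau/2$. Then $c_0=1+O(\tau)$ and $a,b=O(\tau)$, so $c_3=O(\tau^2)$. But the corresponding coefficient of $\psi$ has modulus $\frac{\sqrt3}2\tau+O(\tau^2)$. This is a contradiction for large $R$. Hence $2-2\sqrt{F(\psi)}\ge\tau^2/4$, which proves (9). ∎

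### 5.4 Proof of Theorem 1(b)

Take $\psi$ from Proposition 7. Let $a(z)=C^ne^{-cR^2}e^{-\sqrt n|z|}$ be the majorant in (9), and let $\Pi_z$ be the coherent state centred at $z$. Define
$$E=e^n\int a(z)\,\Pi_z\,dz .$$
For $Z\sim\mathcal N(0,I_{2n}/2)$ we have $\mathbb E|Z|\le\sqrt n$. By Jensen's inequality,
$$W_E(z)=e^n\,\mathbb E\,a(z+Z)\ge a(z)\ge(W_\psi)_-(z).$$
Also
$$\int_{\mathbb R^{2n}}e^{-\sqrt n|z|}dz=\frac{(2n)!\,\pi^n}{n!\,n^n}\le(2\pi)^n .$$
So for $L\ge n$, the choice $R^2=C_6L$ with $C_6$ large gives $\operatorname{tr}E\le\varepsilon/2$. Then $N(\psi)\le\varepsilon/2$ and $F(\psi)\le e^{-t}$, where $t=cn^2/L$.

The state
$$\rho=\frac{|\psi\rangle\langle\psi|+E}{1+\operatorname{tr}E}$$
is Wigner-positive. It satisfies $\operatorname{tr}\rho^2\ge(1+\varepsilon/2)^{-2}\ge1-\varepsilon$ and $F(\rho)\le e^{-t}+\varepsilon$. If $L\ge C_0n$ with $C_0$ large, then
$$\varepsilon\le\tfrac t2e^{-t}\le e^{-t/2}-e^{-t}.$$
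Hence $F(\rho)\le e^{-t/2}$. ∎

### 5.5 Proof of Corollary 2

Suppose first that $L\ge C_0n$. The upper bound follows from Theorem 1(a) and the standard inequality $d(\rho)\le\sqrt{1-F(\rho)}$.

For the lower bound, let $\rho$ be either state from §5.4. It is within trace distance $\varepsilon$ of $\psi$. Let $\sigma$ be a Gaussian state at trace distance $D$ from $\rho$. The largest eigenvalue of $\sigma$ is at least $1-D-\varepsilon$. By Williamson's normal form, the corresponding eigenvector $G$ is Gaussian, and it is within trace distance $D+\varepsilon$ of $\sigma$. By the triangle inequality,
$$\sqrt{1-F(\psi)}\le\sqrt{1-|\langle G,\psi\rangle|^2}\le2D+2\varepsilon .$$
For large $C_0$, this gives $D\ge c\min(1,n/\sqrt L)$.

If $L<C_0n$, then $\min(1,n/\sqrt L)\asymp1$. The upper bound is trivial, and the lower bound follows from the case $L=C_0n$ by monotonicity in $\varepsilon$. ∎

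## 6. Proof of Theorem 3

We may assume that $\varepsilon$ is small in terms of $n$. Write $\eta$ for positive quantities of the form $C(n)\varepsilon^{c(n)}$, which may change from line to line.

We use the following case of the Prékopa–Leindler stability theorem of Böröczky, Figalli and Ramos [3]. Let $f_1,f_2$ be probability densities on $\mathbb R^{2n}$. Suppose that $\sqrt{f_1(x)f_2(y)}\le H((x+y)/2)$ for all $x,y$, and that $\int H\le1+\varepsilon$. Then, for some $a$,
$$\|f_1-H(\cdot+a)\|_1+\|f_2-H(\cdot-a)\|_1\le\eta .$$

Write $W=W_{|\psi\rangle\langle\chi|}$ and $H=T|W|$. By (1) and (2), this theorem applies to $Q_\psi$, $Q_\chi$ and $H$. A phase-space translation of $\chi$ translates $Q_\chi$ by some vector and $H$ by half that vector. So after translating $\chi$,
$$\|Q_\psi-H\|_1+\|Q_\chi-H\|_1\le\eta. \tag{16}$$
All three functions are $C(n)$-Lipschitz, so (16) also holds in the supremum norm, with a new $\eta$.

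**The case $F(\psi)\ge1/2$.** Apply the same Gaussian unitary to both vectors so that $F:=F(\psi)=Q_\psi(0)$, and then arrange (16). We get $Q_\chi(0)\ge F-\eta\ge F/2$. So (2) gives $Q_\psi(2\alpha)\le2H(\alpha)^2/F$.

Lemma 4 applies with $b=0$ and $L=c(n)\log(1/\varepsilon)$. Hence $Q_\psi(0)$ and $Q_\chi(0)$ are both at least $1-C(n)/\log(1/\varepsilon)$. Undoing the unitary and the translation gives the assertion.

**This case always occurs.** Let $m(x)=\int|W(x,p)|\,dp$. The position marginals of $Q_\psi$, $Q_\chi$ and $H$ are the convolutions of $|\psi|^2$, $|\chi|^2$ and $m$ with a fixed Gaussian. By applying (16) to a common dilate of $\psi$ and $\chi$, we can make this Gaussian arbitrarily narrow.

Take it so narrow that convolution changes each of these three functions by at most $\varepsilon$ in $L^1$. This condition is unaffected by translations. We conclude that, after translating $\chi$,
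$$\nu:=\big||\psi|^2-m\big|+\big||\chi|^2-m\big|\quad\text{satisfies}\quad\int\nu\le\eta .$$

Choose $x_0$ by Lemma 6, and localize both vectors at $x_0$. By (8), for all $t\ge0$,
$$\|W_{|\psi_t\rangle\langle\chi_t|}\|_1\le\frac{\int k_tm}{\big(\int k_t|\psi|^2\int k_t|\chi|^2\big)^{1/2}}\le1+\eta .$$
By the case already treated, $F(\psi_t)$ never lies in $[1/2,3/4]$. It is continuous and tends to $1$, so $F(\psi)>3/4$.

Optimality follows from Theorem 1(b) with $\chi=\psi$, since $\|W_\psi\|_1=1+2N(\psi)$. ∎
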